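\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HP}{\mathbb{H}\mathrm{P}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\ip}{\mathbin{\lrcorner}}
\let\<\langle
\let\>\rangle

\begin{document}

\title[Conformal Killing forms and non-generic holonomy]{Conformal Killing forms on compact manifolds with non-generic holonomy}
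\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that conformal Killing forms of degree $2\le p\le n-2$ are parallel on compact $n$-manifolds with holonomy $\Sp(m)\Sp(1)$ ($m\ge2$), $\G$, $\Spin(7)$ or $\Spin(9)$, and on compact locally irreducible, locally symmetric spaces of higher rank. The only exceptions are the known $2$-forms on quaternionic projective spaces and their Hodge duals. We also describe conformal Killing forms on all compact manifolds with reducible holonomy. Since the K\"ahler case is known, this settles the remaining cases of non-generic holonomy.
\end{abstract}

\maketitle

\section{Introduction}

Conformal Killing forms, also called twistor forms, are the analogues in higher degree of conformal vector fields. A $p$-form $u$ on a Riemannian manifold $(M^n,g)$ is \emph{conformal Killing} if
\begin{equation}\label{ck}
\nabla_Xu=\frac1{p+1}X\ip\di u-\frac1{n-p+1}X\wedge\delta u
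\end{equation}
for all tangent vectors $X$. It is a \emph{Killing form} if in addition $\delta u=0$. Such forms are abundant on round spheres, and they occur naturally on Sasakian, nearly K\"ahler and nearly parallel $\G$ manifolds \cite{s03}. All these examples have generic holonomy. A series of papers by Belgun, Moroianu and Semmelmann started the study of the opposite situation:

\begin{question}\label{q}
Which compact Riemannian manifolds with restricted holonomy different from $\SO(n)$ carry non-parallel conformal Killing forms of degree $2\le p\le n-2$?
\end{question}

The Berger--Simons theorem divides the question into several cases, and the following is known.
\begin{enumerate}[label=(\roman*)]
\item On compact K\"ahler manifolds, conformal Killing forms are described in \cite{ms03}. They are closely related to Hamiltonian $2$-forms. The local theory is developed in \cite{ns22}.
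\item Riemannian products of two compact manifolds are treated in \cite{ms08}.
\item On compact manifolds with holonomy $\G$ or $\Spin(7)$, Killing forms are parallel. So are conformal Killing forms, except possibly in degrees $3,4$ for $\G$ and $3,4,5$ for $\Spin(7)$ \cite{s06}.
\item On compact quaternion-K\"ahler manifolds of dimension $4m\ge8$, Killing forms of degree at least $2$ are parallel \cite{ms05}. David and Pontecorvo \cite{dp09} showed that $\HP^m$ is the only such manifold with a conformal Killing $2$-form which is not Killing, and they determined these forms.
\item Killing forms on symmetric spaces of compact type are classified in \cite{bms06}.
\end{enumerate}
To the best of our knowledge, Question \ref{q} has remained open for quaternion-K\"ahler manifolds in all degrees $3\le p\le n-3$, for $\G$ and $\Spin(7)$ in the middle degrees, for general symmetric spaces, and for locally reducible manifolds which are not covered by compact products. We settle all these cases. Our main result is the following:

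\begin{theorem}\label{main}
Let $(M^n,g)$ be a compact connected Riemannian manifold whose restricted holonomy group is irreducible and different from $\SO(n)$, $\mathrm U(n/2)$, $\mathrm{SU}(n/2)$ and $\Sp(n/4)$. If $M$ carries a non-parallel conformal Killing $p$-form with $2\le p\le n-2$, then $(M,g)$ is homothetic to $\HP^m$ for some $m\geq 2$, and $p\in\{2,n-2\}$.
\end{theorem}

In particular, spheres and real, complex and quaternionic projective spaces are the only irreducible symmetric spaces of compact type on which such forms can exist. In the reducible case we remove the assumption of \cite{ms08} that the factors are compact:

\begin{theorem}\label{red}
Let $(M^n,g)$ be a compact connected Riemannian manifold whose universal cover is a Riemannian product $M_1\times M_2$ with factors of positive dimension. Then the lift of every conformal Killing $p$-form on $M$, $1\le p\le n-1$, can be written as
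$$u_0+u_1+u_2+*(v_1+v_2),$$
where $u_0$ is parallel and $u_i,v_i$ are pull-backs of Killing forms on $M_i$.
\end{theorem}

The strategy comes from the work of Moroianu and Pilca on conformal product structures \cite{mp25}. They let the curvature act on a tensor satisfying a conformally invariant first order equation. They then use the symmetries of the curvature imposed by the holonomy, and take a trace which is the sum of a divergence and of terms with a sign. We apply this scheme to \eqref{ck}.

As in \cite{mp25}, the difficulty is that the most obvious trace has no sign in general. Here this trace is the Weitzenb\"ock formula attached to the holonomy algebra in \cite{s06,sw10}. Our remedy is to fix a single $2$-form $A$ in the kernel of the curvature operator and to choose a trace adapted to $A$. If $A$ is decomposable, or self-dual on a $4$-plane, there is a choice for which the integrand is a perfect square. We thus obtain \emph{pointwise linear} relations between $\di u$ and $\delta u$, whose solutions can be determined algebraically.

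The paper is organized as follows. Section 2 fixes the notation. In Section 3 we prove the integral formula (Proposition \ref{int}) and derive the pointwise relations. In Section 4 we solve these relations for the group $\Sp(m)\Sp(1)$. Section 5 contains the proofs of the two theorems; for $2$-forms on quaternion-K\"ahler manifolds we rely on \cite{ms05,dp09}. The Appendix contains a curvature identity and the Casimir eigenvalues that we need.

\section{Definitions and notation}

Let $V=\R^n$, with orthonormal basis $\{e_i\}$. We identify vectors with $1$-forms, and we evaluate forms on multivectors. A $2$-form $A$ is identified with the skew-symmetric endomorphism $AX:=X\ip A$, so that $\<A,X\wedge Y\>=\<AX,Y\>$. It acts on forms by
$$A\cdot\varphi:=\sum_iAe_i\wedge(e_i\ip\varphi).$$

For $a\in\Lambda^{p+1}V$ and $b\in\Lambda^{p-1}V$ we define $\sigma=\sigma_{a,b}\in V^*\otimes\Lambda^pV$ by
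$$\sigma(X):=X\ip a+X\wedge b.$$
The map $(a,b)\mapsto\sigma_{a,b}$ is $\mathrm O(n)$-equivariant, and
\begin{equation}\label{norm}
\|\sigma\|^2:=\sum_i\|\sigma(e_i)\|^2=(p+1)\|a\|^2+(n-p+1)\|b\|^2.
\end{equation}

We work in the following setting.

\begin{hypothesis}\label{hyp}
$(M^n,g)$ is a compact connected Riemannian manifold with restricted holonomy group $G\subset\SO(V)$. The Lie algebra of $G$ is $\g\subset\Lambda^2V$, and $\g^\perp$ is its orthogonal complement. The form $u$ is a conformal Killing $p$-form, $1\le p\le n-1$, and
$$a:=\frac1{p+1}\di u,\qquad b:=-\frac1{n-p+1}\delta u,$$
so that $\nabla_Xu=\sigma_{a,b}(X)$.
\end{hypothesis}

\begin{remark}\label{dual}
If $M$ is oriented, then $*u$ is conformal Killing, and the corresponding pair of forms is $(\pm*b,\pm*a)$. When proving that $u$ is parallel, we may therefore pass to the orientation cover and assume that $p\le n/2$.
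\end{remark}

The normalizer of $G$ in $\mathrm O(V)$ is compact and contains the full holonomy group. Let $P\to M$ be the principal bundle of orthonormal frames obtained by extending a holonomy bundle to this normalizer. Then $P$ is compact, the Levi-Civita connection reduces to $P$, and the curvature takes values in $\g$ at every frame of $P$.

We view $u,a,b$ as functions on $P$ with values in $\Lambda V$. Each $X\in V$ defines a standard horizontal vector field $X^*$ on $P$, and \eqref{ck} becomes
\begin{equation}\label{ckP}
X^*u=\sigma(X).
\end{equation}
Since the connection is torsion-free, $[X^*,Y^*]$ is the vertical vector field generated by $-R_{X,Y}$. The fields $X^*$ preserve the measure on $P$ given by the Riemannian volume and the Haar measure of the fibres.

The next observation will be used twice.

\begin{lemma}\label{line}
Assume Hypothesis \ref{hyp}, with $G$ irreducible and $p+1<n$. If $a$ takes values in the line spanned by a non-zero $G$-invariant form $\Theta$, then $a=0$.
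\end{lemma}

\begin{proof}
Locally $\Theta$ defines a parallel form and $a=\lambda\Theta$, so $\di\lambda\wedge\Theta=\di a=0$. The subspace $\{\xi\in V\mid\xi\wedge\Theta=0\}$ is $G$-invariant and proper, hence zero. Thus $a$ is parallel. Being exact, it vanishes.
\end{proof}

\section{An integral formula}

Throughout this section we assume Hypothesis \ref{hyp}.

\begin{proposition}\label{int}
Let $A\in\g^\perp$, and let $B$ be any bilinear form on $\Lambda^pV$. Then the function
$$Q_{A,B}:=\sum_iB\big(\sigma(Ae_i),\sigma(e_i)\big)$$
is a divergence on $P$. In particular $\int_PQ_{A,B}=0$.
\end{proposition}

\begin{proof}
The curvature operator is symmetric and takes values in $\g$, so it vanishes on $\g^\perp$. Hence $\sum_iR_{e_i,Ae_i}=0$. As $A$ is skew-symmetric, we get
$$\sum_ie_i^*(Ae_i)^*=\frac12\sum_i[e_i^*,(Ae_i)^*]=0.$$
By \eqref{ckP} it follows that $Q_{A,B}=\sum_ie_i^*\big(B((Ae_i)^*u,u)\big)$.
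\end{proof}

We now make three choices of $A$ and $B$. In the first two, $Q_{A,B}$ is a sum of squares.

\begin{lemma}\label{rank2}
If $X\wedge Y\in\g^\perp$, then $X\ip Y\ip a=0$ and $X\wedge Y\wedge b=0$ on $P$.
\end{lemma}

\begin{proof}
We may assume that $A=X\wedge Y=e_1\wedge e_2$. Let $U$ be the span of $e_1,e_2$ and let $Z\in\Lambda^{p-1}U^\perp$. Put $\alpha:=a(e_1\wedge e_2\wedge Z)$ and $\beta:=b(Z)$. Then
$$\sigma(e_1)(e_1\wedge Z)=\sigma(e_2)(e_2\wedge Z)=\beta,\qquad\sigma(e_1)(e_2\wedge Z)=-\sigma(e_2)(e_1\wedge Z)=\alpha.$$
For $B(\varphi,\varphi'):=\varphi(e_2\wedge Z)\,\varphi'(e_1\wedge Z)$ we find $Q_{A,B}=\alpha^2+\beta^2$. By Proposition \ref{int}, $\alpha=\beta=0$ for every $Z$, which is the claim.
\end{proof}

In the next statement, the metric and the forms are extended complex multilinearly.

\begin{lemma}\label{rank4}
Let $p\geq2$. Let $X=\frac1{\sqrt2}(e_1-ie_2)$ and $Y=\frac1{\sqrt2}(e_3-ie_4)$, where $e_1,\dots,e_4$ are orthonormal vectors spanning a subspace $U$. If $X\wedge Y\in\g^\perp\otimes\C$, then on $P$ we have
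\begin{equation}\label{rel}
a(X\wedge\bar X\wedge Y\wedge Z)=b(Y\wedge Z),\qquad\forall Z\in\Lambda^{p-2}U^\perp.
\end{equation}
\end{lemma}

\begin{proof}
Orient $U$ by $e_1,\dots,e_4$. The form $J_1:=2\,\mathrm{Re}(X\wedge Y)=e_1\wedge e_3-e_2\wedge e_4$ is self-dual on $U$ and belongs to $\g^\perp$. Complete it to a basis $J_1,J_2,J_3$ of $\Lambda^2_+U$ consisting of anticommuting complex structures of $U$, with $J_3J_1=J_2$.

For fixed $Z$, define $\xi_a,\xi_b\in U$ by
$$a(\,\cdot\wedge Z)|_{\Lambda^3U}=*\xi_a,\qquad b(\,\cdot\wedge Z)|_U=\xi_b,$$
where $*$ is the Hodge operator of $U$. For $W\in U$ we have
$$\sigma(W)(\,\cdot\wedge Z)|_{\Lambda^2U}=W\ip*\xi_a+W\wedge\xi_b=-*(W\wedge\xi_a)+W\wedge\xi_b.$$
Hence $\sigma(W)(J_\alpha\wedge Z)=\<J_\alpha W,\xi\>$, where $\xi:=\xi_b-\xi_a$. Taking $A=J_1$ and $B(\varphi,\varphi'):=\varphi(J_3\wedge Z)\,\varphi'(J_2\wedge Z)$, we obtain
$$Q_{A,B}=\sum_{i=1}^4\<J_3J_1e_i,\xi\>\<J_2e_i,\xi\>=\|\xi\|^2.$$
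Proposition \ref{int} gives $\xi_a=\xi_b$. In particular,
$$a(e_1\wedge e_2\wedge e_3\wedge Z)=-b(e_4\wedge Z),\qquad a(e_1\wedge e_2\wedge e_4\wedge Z)=b(e_3\wedge Z).$$
Since $X\wedge\bar X=i\,e_1\wedge e_2$, this yields \eqref{rel}.
\end{proof}

The third choice gives the Weitzenb\"ock formula of \cite{s06,sw10}, which we rewrite in the form we need. Assume that $G$ is irreducible, and let $\{A_\mu\}$ be an orthonormal basis of $\g^\perp$. Consider the operator $C\varphi:=-\sum_\mu A_\mu\cdot A_\mu\cdot\varphi$. Then
\begin{equation}\label{cas}
C=q(n-q)-C_\g\quad\text{on }\Lambda^qV,
\end{equation}
where $C_\g\ge0$ is the Casimir operator of $\g$, defined in the same way from an orthonormal basis of $\g$. On $V$, the operator $C$ is the scalar $c:=\frac2n\dim\g^\perp$.

\begin{lemma}\label{casimir}
The function $Q:=\sum_{\mu,i}\<\sigma(A_\mu e_i),A_\mu\cdot\sigma(e_i)\>$ satisfies $\int_PQ=0$, and
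\begin{equation}\label{Q1}
2Q=c\|\sigma\|^2+\sum_i\<C\sigma(e_i),\sigma(e_i)\>-(p+1)\<Ca,a\>-(n-p+1)\<Cb,b\>.
\end{equation}
If $\Lambda^4V$ contains no non-zero $G$-invariant form, then also
\begin{equation}\label{Q2}
Q=c\|\sigma\|^2-\<Ca,a\>-\<Cb,b\>.
\end{equation}
\end{lemma}

\begin{proof}
The integral vanishes by Proposition \ref{int}. By equivariance, for every $A\in\Lambda^2V$ we have
\begin{equation}\label{equiv}
A\cdot\sigma(X)-\sigma(AX)=\sigma_{A\cdot a,A\cdot b}(X).
\end{equation}
Take square norms, sum over $X=e_i$ and $A=A_\mu$, and use \eqref{norm}. This gives \eqref{Q1}.

Next, pair \eqref{equiv} with $\sigma(AX)$ and sum over $X=e_i$. We have $\sum_ie_i\wedge(Ae_i\ip a)=-A\cdot a$, $\sum_ie_i\ip(Ae_i\wedge b)=-A\cdot b$, $\sum_ie_i\wedge Ae_i=2A$ and $A\cdot A=0$. Therefore
$$\sum_i\<\sigma(Ae_i),A\cdot\sigma(e_i)\>=\sum_i\|\sigma(Ae_i)\|^2-\|A\cdot a\|^2-\|A\cdot b\|^2-4\<a,A\wedge(A\cdot b)\>.$$
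Moreover $A\wedge(A\cdot b)=\frac12\sum_i(e_i\ip(A\wedge A))\wedge(e_i\ip b)$. The $4$-form $\sum_\mu A_\mu\wedge A_\mu$ is $G$-invariant, hence zero under our assumption. Summing over $A=A_\mu$ gives \eqref{Q2}.
\end{proof}

\section{The pointwise relations in the quaternionic case}

In this section $G=\Sp(m)\Sp(1)$ with $m\ge2$, and $\Omega$ denotes the $G$-invariant $4$-form. We write $V\otimes\C=H\otimes E$, where $H=\C^2$ and $E=\C^{2m}$ carry symplectic forms, both denoted by $\<\cdot,\cdot\>$. We abbreviate $h\otimes e$ to $he$, so that the metric is $\<he,kf\>=\<h,k\>\<e,f\>$. Then
$$\g\otimes\C=S^2H\oplus S^2E,\qquad\g^\perp\otimes\C=S^2H\otimes\Lambda^2_0E.$$

Let $(h,k)$ and $(e_1,f_1,\dots,e_m,f_m)$ be symplectic bases of $H$ and $E$. (In this section the $e_j$ are vectors of $E$.) The spaces $V_j:=H\otimes\mathrm{span}(e_j,f_j)$ are mutually orthogonal, and we call them \emph{blocks}.

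If the bases are unitary and $i\ne j$, then Lemma \ref{rank4} applies to $X=he_i$ and $Y=he_j$, with $\bar X=kf_i$ and $\bar Y=kf_j$. It gives
\begin{equation}\label{C}
a(he_i\wedge kf_i\wedge he_j\wedge Z)=b(he_j\wedge Z)
\end{equation}
for every product $Z$ of $p-2$ vectors, each of which is one of $hf_i,ke_i,hf_j,ke_j$ or lies in another block. This relation is holomorphic in the two bases, so it holds for all symplectic bases.

Let $\N$ be the $G$-module of all pairs $(a,b)$ of complex forms of degrees $p+1$ and $p-1$ which satisfy \eqref{C} for all symplectic bases and all $i\neq j$. The aim of this section is to prove:

\begin{proposition}\label{alg}
Let $3\le p\le2m$. Then $\N=0$, except possibly in two cases:
\begin{enumerate}[label=(\roman*)]
\item $p=3$, where $\N\subset\C\Omega\oplus0$;
\item $m=2$ and $p=4$, where $\N$ is a direct sum of copies of $V\otimes\C$.
\end{enumerate}
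\end{proposition}

We use the maximal torus of $\Sp(m)$ for which $e_j$ and $f_j$ have $j$-th weight $1$ and $-1$. The weights of $\Lambda V_j$ lie between $-2$ and $2$. The weight $2$ subspace is spanned by $\eta_j:=he_j\wedge ke_j$, which does not depend on the symplectic basis $(h,k)$. In each formula below, $R$ denotes a product of homogeneous multivectors from the blocks whose indices are not under consideration.

\begin{lemma}\label{onecol}
If $3\le p\le2m$, the highest weight of every irreducible $\Sp(m)$-submodule of $\N$ has the form $(1,\dots,1,0,\dots,0)$.
\end{lemma}

\begin{proof}
Let $Z_i$ be a product of vectors among $hf_i,ke_i$. By \eqref{C},
$$a(he_i\wedge kf_i\wedge\eta_j\wedge Z_i\wedge R)=b(\eta_j\wedge Z_i\wedge R).$$
Replace $(h,k)$ by $(k,-h)$ and $(e_i,f_i)$ by $(f_i,-e_i)$. This changes the sign of $he_i\wedge kf_i$, and preserves $\eta_j$ and the span of $hf_i,ke_i$. Hence both sides vanish.

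As the symplectic bases of $H$ and of $\mathrm{span}(e_i,f_i)$ vary, the multivectors $Z_i$ span $\Lambda^{\le2}V_i$, and the multivectors $he_i\wedge kf_i\wedge Z_i$ span $\Lambda^{\ge2}V_i$. Consequently, for a product $R$ from the blocks other than $V_j$:
\begin{itemize}
\item $a(\eta_j\wedge R)=0$ if $R$ has degree at least $2$ in some block;
\item $b(\eta_j\wedge R)=0$ if $R$ has degree at most $2$ in some block other than $V_j$.
\end{itemize}

Suppose that an irreducible submodule has a highest weight with first entry $2$. One of the dominant weights $(2,0,\dots,0)$ and $(2,1,0,\dots,0)$ lies below it in the dominance order, and is therefore a weight of this submodule. So there is $(a,b)\in\N$ such that $a$ or $b$ is non-zero on some $\eta_1\wedge R$, where $R$ has even degree in each of $V_3,\dots,V_m$.

For $a$, this forces $\deg R\le1$, whereas $\deg R=p-1\ge2$. For $b$, it forces $\deg R\ge3(m-1)$, whereas $\deg R=p-3\le2m-3$. Both are impossible.
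\end{proof}

By Lemma \ref{onecol}, the elements of $\N$ vanish on every product whose factor from some block $V_j$ lies in $\Lambda^2H\otimes S^2\mathrm{span}(e_j,f_j)$. We discard such factors. The remaining factors of weight $1$ in $\Lambda V_j$ are
$$s_j(h):=he_j,\qquad t_j(h):=\eta_j\wedge hf_j.$$
Those of weight $0$ are spanned by $1$, by
$$\theta_j(h,k):=\tfrac12(he_j\wedge kf_j+ke_j\wedge hf_j),$$
and by the volume element $v_j:=\eta_j\wedge hf_j\wedge kf_j$, where $\<h,k\>=1$. Up to discarded terms, both $he_j\wedge kf_j$ and $ke_j\wedge hf_j$ equal $\theta_j(h,k)$. We put $\theta_j(h):=\theta_j(h,h)$, and from now on we omit the wedge signs between factors from different blocks.

\begin{lemma}\label{relations}
Let $3\le p\le2m$, $(a,b)\in\N$ and $i\ne j$, and let $x_j$ be one of $s_j,\theta_j,t_j$. For all $h,k\in H$ we have
\begin{align}
a\big(\theta_i(h,k)\,x_j(h)R\big)&=\<h,k\>\,b\big(x_j(h)R\big),\label{r1}\\
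b\big(\theta_i(h,k)\,x_j(h)R\big)&=\<h,k\>\,a\big(v_i\,x_j(h)R\big),\label{r2}\\
a\big(t_i(k)\,x_j(h)R\big)&=-b\big(s_i(k)\,x_j(h)R\big).\label{r3}
\end{align}
Moreover,
\begin{equation}\label{top}
\begin{aligned}
a\big(y_i(h)\,x_j(h)R\big)&=0&&\text{for }y_i\in\{\theta_i,t_i\},\\
b\big(y_i(h)\,x_j(h)R\big)&=0&&\text{for }y_i\in\{s_i,\theta_i\}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $\<h,k\>=1$. Each $x_j(h)$ is the product of $he_j$ with one of $1$, $hf_j$, $ke_j\wedge hf_j$. So \eqref{C} gives
\begin{equation}\label{Cx}
a\big((he_i\wedge kf_i\wedge Z_i)\,x_j(h)R\big)=b\big(Z_i\,x_j(h)R\big).
\end{equation}
The choices $Z_i=1$, $Z_i=ke_i\wedge hf_i$ and $Z_i=ke_i$ yield \eqref{r1}, \eqref{r2} and \eqref{r3}. These identities are linear in $k$, so they hold for all $k$.

Setting $k=h$ in \eqref{r1} and \eqref{r2} proves \eqref{top} for $y_i=\theta_i$. Now apply \eqref{Cx} with $(e_i,f_i)$ replaced by $(f_i,-e_i)$, and with $Z_i=he_i$. Since $ke_i\wedge hf_i\wedge he_i=t_i(h)$, we get
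$$a\big(t_i(h)\,x_j(h)R\big)=b\big(s_i(h)\,x_j(h)R\big).$$
Comparing with \eqref{r3} for $k=h$, we see that both sides vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alg}]
By Lemma \ref{onecol}, each irreducible $\Sp(m)$-submodule of $\N$ is generated by an extremal weight vector $(a,b)$ which is non-zero only on multivectors of weight $(1,\dots,1,0,\dots,0)$. Let $r$ be the number of entries equal to $1$. Then $r\equiv p+1\pmod2$.

The pair $(a,b)$ is determined by its values on products in which each block $V_i$ with $i\le r$ contributes $s_i$ or $t_i$, and each block with $i>r$ contributes $1$, $\theta_i$ or $v_i$. It is fixed by the subgroup $\Sp(m-r)$ acting on the last blocks, and it changes sign when two of the first $r$ blocks are exchanged. As $s_i$ and $t_i$ have odd degree, for $\varphi\in\{a,b\}$ and distinct $i,j\le r$ the expressions
\begin{equation}\label{sym}
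\varphi\big(s_i(h)s_j(k)R\big),\qquad\varphi\big(t_i(h)t_j(k)R\big)
\end{equation}
are symmetric in $h$ and $k$. We distinguish three cases.

\smallskip
\textbf{Case 1:} $r\ge2$. For distinct $i,j\le r$, the symmetry \eqref{sym} and \eqref{top} give $a(t_it_jR)=0$ and $b(s_is_jR)=0$. By \eqref{r3}, also $b(s_it_jR)=0$ and $a(t_is_jR)=0$. Thus $a$ can be non-zero only if the first $r$ factors are all of type $s$, and $b$ only if they are all of type $t$.

Let $j\le r<i$. A trilinear form $F(h,k,l)$ which is symmetric in $h,k$ and satisfies $F(h,k,h)=0$ is skew-symmetric in $h,l$, hence zero. So \eqref{r1} and \eqref{r2} with $x_j=s_j$ show that $a(\theta_is_jR)=a(v_is_jR)=0$. With $x_j=t_j$ they show that $b$ vanishes on every product in which $V_i$ contributes $1$ or $\theta_i$. Hence $b$ can be non-zero only in degree at least $3m$, so $b=0$. Moreover, $a$ can be non-zero only on products $s_1\cdots s_r$, which requires $r=p+1\ge4$.

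In that case, apply \eqref{top} with $i=1$ and $j=3$ to the symplectic basis in which $f_1,f_2$ are replaced by $f_1+e_2,f_2+e_1$. This gives
$$a\big(he_1\wedge h(f_1+e_2)\wedge he_3\wedge\dots\wedge he_r\big)=0.$$
The term containing $f_1$ has the wrong weight, so $a(s_1(h)\cdots s_r(h))=0$ for all $h$. By \eqref{sym}, $a=0$.

\smallskip
\textbf{Case 2:} $r\le1$ and $m-r\ge2$. Let $i,j>r$ be distinct and let $\varphi\in\{a,b\}$. View $\theta_i$ and $\theta_j$ as linear maps on $S^2H$. The bilinear form $(\alpha,\beta)\mapsto\varphi(\theta_i(\alpha)\theta_j(\beta)R)$ is symmetric, by $\Sp(m-r)$-invariance. By \eqref{top}, its quadratic form vanishes on the squares $h^2$, which form the null cone of the invariant scalar product of $S^2H$. Hence
\begin{equation}\label{tau}
\varphi\big(\theta_i(\alpha)\theta_j(\beta)R\big)=\tau_\varphi(R)\<\alpha,\beta\>
\end{equation}
for some scalar $\tau_\varphi(R)$. This has three consequences.
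\begin{enumerate}[label=(\alph*)]
\item Since $\<hk,h^2\>=0$, the relations \eqref{r1} and \eqref{r2} with $x_j=\theta_j$ give $b(\theta_jR)=0$ (where $V_i$ contributes $1$) and $a(v_i\theta_jR)=0$.
\item If $R$ has a factor $x_l(h)$, then \eqref{top} for the blocks $i,l$ gives $\tau_\varphi(R)\<h^2,\beta\>=0$ for all $\beta$. So $\tau_\varphi(R)=0$ unless all factors of $R$ are of type $1$ or $v$.
\item The $4$-form $w\mapsto\varphi(w\wedge R)$ on $V_i\oplus V_j$ is $\Sp(2)$-invariant. It is therefore a quadratic polynomial in the three K\"ahler forms, and is determined by its values on the products $\theta_i\theta_j$. So $\varphi(v_iR)$ (where $V_j$ contributes $1$) vanishes whenever $\tau_\varphi(R)$ does.
\end{enumerate}

Consider a product in which two of the last $m-r$ blocks contribute $\theta,\theta$ or $v,1$. By (a), (b) and (c), $a$ vanishes on it unless $r=0$ and the degree is $4$, and $b$ vanishes on it unless $r=0$ and the degree is $4m-4$. For any other product, (a) leaves the following possibilities for the factors from the last $m-r$ blocks:
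\begin{center}
\begin{tabular}{llll}
for $a$:&all $1$;&one $\theta$ and the others $1$;&all $v$;\\
for $b$:&all $1$;&one $\theta$ and the others $v$;&all $v$.
\end{tabular}
\end{center}

Suppose that $r=0$. Then $4\le\deg a\le2m$ and $2\le\deg b\le2m-2$. Hence $b=0$, and $a=0$ unless $p=3$. If $p=3$, then $a$ is an $\Sp(m)$-invariant $4$-form, and \eqref{tau} shows that it is a multiple of $\Omega$.

Suppose that $r=1$, so that $m\ge3$. Then $5\le\deg a\le2m+1$ and $3\le\deg b\le2m-1$. The only values which can be non-zero are $a(t_1\theta_j)$ and $b(t_1)$, for $p=4$. But \eqref{r3} gives $a(t_1\theta_j)=-b(s_1\theta_j)=0$, and then \eqref{r1} gives $b(t_1)=0$.

\smallskip
\textbf{Case 3:} $r=1$ and $m=2$, so that $p=4$. The pair $(a,b)$ is determined by the values $a(s_1v_2)$, $a(t_1\theta_2)$, $b(t_1)$ and $b(s_1\theta_2)$. Under $\Sp(1)$, the multivectors involved span copies of $H$ and two copies of $S^3H$. The latter are spanned by the products $t_1(h)\theta_2(h)$ and $s_1(h)\theta_2(h)$, on which $a$ and $b$ vanish by \eqref{top}. So the corresponding part of $\N$ is a sum of copies of $H\otimes E$.
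\end{proof}

\section{Conformal Killing forms on manifolds with non-generic holonomy}

We begin with the reducible case.

\begin{proof}[Proof of Theorem \ref{red}]
Let $n_i:=\dim M_i$. For $X$ tangent to $M_1$ and $Y$ tangent to $M_2$, the form $X\wedge Y$ is orthogonal to the holonomy algebra. By Lemma \ref{rank2}, on $M_1\times M_2$ we have $a=a_1+a_2$ and $b=b_1+b_2$. Here $a_i$ is a section of $\Lambda^{p+1}\mathrm T^*M_i$, the form $b_1$ is divisible by the volume form of $M_2$, and $b_2$ is divisible by that of $M_1$. The four terms of
$$\nabla_Xu=X\ip a_1+X\ip a_2+X\wedge b_1+X\wedge b_2$$
have bidegrees $(p,0)$, $(0,p)$, $(p-n_2,n_2)$ and $(n_1,p-n_1)$.

The form $a_1$ vanishes unless $p<n_1$, and $b_2$ vanishes unless $p>n_1$. The same holds for $a_2,b_1$ and $n_2$. Hence the terms which do not vanish identically have distinct bidegrees. Since $\nabla$ preserves bidegrees, $u=u_0+u_1+u_2+w_1+w_2$, where
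$$\nabla u_0=0,\qquad\nabla_Xu_i=X\ip a_i,\qquad\nabla_Xw_i=X\wedge b_i.$$
The forms $u_i$ and $*w_i$ are sections of $\Lambda\mathrm T^*M_i$ which are parallel along the other factor, and their covariant derivatives are totally skew-symmetric. So they are pull-backs of Killing forms on $M_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{dual} we may assume that $2\le p\le n/2$. By the Berger--Simons theorem \cite[Ch.~10]{besse}, either $G$ is not transitive on the unit sphere, or $G$ is one of $\Sp(m)\Sp(1)$ with $m\ge2$, $\G$, $\Spin(7)$, $\Spin(9)$. Apart from the stated exception, we have to show that $a=b=0$.

\smallskip
\textbf{Case 1:} $G$ is not transitive on the sphere. This is the case of locally symmetric spaces of rank at least $2$, and $n\ge5$.

Let $\mathcal P^q$ be the space of $q$-forms $\varphi$ such that $X\ip Y\ip\varphi=0$ whenever $X\wedge Y\in\g^\perp$. By Lemma \ref{rank2}, $a$ takes values in $\mathcal P^{p+1}$ and $*b$ takes values in $\mathcal P^{n-p+1}$.

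The condition $X\wedge Y\in\g^\perp$ means that $Y\perp\g X$. So $A\in\mathcal P^2$ if and only if $AX\in\g X$ for all $X$. In other words, $\mathcal P^2$ is the Lie algebra of the identity component $\hat G$ of the group of orthogonal maps preserving every $G$-orbit. The group $\hat G$ contains $G$, so it is irreducible. It is not transitive on the sphere, so $\hat G\ne\SO(V)$.

We use the skew-torsion holonomy theorem of Olmos and Reggiani \cite{or12} and Nagy \cite{n13}. It implies the following. Let $\hat G\subsetneq\SO(V)$ be a connected irreducible subgroup. Then the $3$-forms $\Theta$ such that $X\ip\Theta$ lies in the Lie algebra of $\hat G$ for all $X$ are $\hat G$-invariant, and they form a space of dimension at most one. In our situation this space is $\mathcal P^3$.

If $\varphi\in\mathcal P^4$, the map $X\mapsto X\ip\varphi\in\mathcal P^3$ has rank at most one, which forces $\varphi=0$. By contraction, $\mathcal P^q=0$ for all $q\ge4$. Since $n-p+1\ge4$, we get $b=0$. If $p\ge3$, then $a=0$ as well. If $p=2$, then $a=0$ by Lemma \ref{line}.

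\smallskip
\textbf{Case 2:} $G=\Sp(m)\Sp(1)$, $m\ge2$. If $p=2$ and $u$ is not parallel, then $u$ is not Killing by \cite{ms05}. So $(M,g)$ is homothetic to $\HP^m$ by \cite{dp09}.

Let $p\ge3$. By Section 4, the pair $(a,b)$ takes values in $\N$. Proposition \ref{alg} and Lemma \ref{line} show that $a=b=0$, unless $m=2$ and $p=4$.

In this last case $a$ and $b$ take values in $G$-submodules isomorphic to $V$. Both $\Lambda^3V$ and $\Lambda^5V$ contain $V$ exactly once, so $b=\xi\ip\Omega$ and $a=\xi'\wedge\Omega$ for some $V$-valued functions $\xi,\xi'$. We use the eigenvalues listed in the Appendix. We have $c=\frac{15}4$, $Ca=\frac{47}4a$, $Cb=\frac{47}4b$, and $C=16-C_\g$ on $\Lambda^4V$. Hence \eqref{norm} and \eqref{Q1} give
$$2Q=\sum_i\<(8-C_\g)\sigma(e_i),\sigma(e_i)\>.$$
Each $\sigma(X)$ lies in a sum of irreducible submodules which occur in $V\otimes V$. On these $C_\g\le8$, with equality only on $S^2H\otimes S^2E$. Since $\int_PQ=0$, every $\sigma(X)$ is of type $S^2H\otimes S^2E$, and is therefore orthogonal to all $\Sp(1)$-invariant $4$-forms.

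In particular, for the volume form $v_L$ of any quaternionic line $L\subset V$,
$$0=\<\sigma(X),v_L\>=\<\xi'\wedge\Omega,X\wedge v_L\>+\<\xi\ip\Omega,X\ip v_L\>.$$
Note that $\<\Omega,v_L\>\ne0$. Choosing $X=\xi\in L$ gives $\xi=0$, and choosing $X=\xi'\perp L$ gives $\xi'=0$.

\smallskip
\textbf{Case 3:} $G=\G$ or $G=\Spin(7)$. Then $g$ is Ricci-flat. Let $q(R)=\Delta-\nabla^*\nabla$ be the Weitzenb\"ock curvature operator on forms. It preserves the parallel subbundles defined by $G$, and it vanishes on those associated with the irreducible representations of dimensions $1$, $7$ and $8$, because these occur in the spin representation \cite{s06}.

Let $b'$ be the component of $b$ in the sum of these subbundles. Lemma \ref{ricciflat} gives $\nabla^*\nabla b'=0$, so $b'$ is parallel. As $b$ is coexact,
$$\int_M\|b'\|^2=\int_M\<b,b'\>=0.$$
The same argument applies to $*u$. Hence neither $a$ nor $b$ has components in irreducible submodules of dimension $1$, $7$ or $8$.

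Let $\lambda$ be the smallest eigenvalue of $C$ on $\Lambda^pV$. Let $\lambda'$ be its largest eigenvalue on the remaining components of $\Lambda^{p-1}V\oplus\Lambda^{p+1}V$. By \eqref{norm} and \eqref{Q1},
$$2Q\ge(c+\lambda-\lambda')\|\sigma\|^2.$$
The table in the Appendix gives the following values of $(c,\lambda,\lambda')$:
$$\begin{array}{c|ccc}
&p=2&p=3&p=4\\\hline
\G&(2,\,2,\,8/3)&(2,\,8/3,\,8/3)&\\
\Spin(7)&(7/4,\,2,\,11/4)&(7/4,\,11/4,\,4)&(7/4,\,2,\,11/4)
\end{array}$$
In every case $c+\lambda-\lambda'>0$, so Lemma \ref{casimir} yields $\sigma=0$.

\smallskip
\textbf{Case 4:} $G=\Spin(9)$. Here $n=16$, $2\le p\le8$ and $c=\frac{21}2$. There is no non-zero invariant $4$-form, so \eqref{norm}, \eqref{cas} and \eqref{Q2} give
$$Q=(p+1)\big(p-\tfrac92\big)\|a\|^2+\<C_\g a,a\>+(17-p)\big(\tfrac{23}2-p\big)\|b\|^2+\<C_\g b,b\>.$$
This is positive definite for $p\ge5$. For $p=2,3,4$, the first coefficient equals $-\frac{15}2$, $-6$, $-\frac52$. By the Appendix, $C_\g$ is bounded below on $\Lambda^{p+1}V$ by $9$, $9$, $\frac92$ respectively. So $Q$ is again positive definite, and Lemma \ref{casimir} yields $a=b=0$.
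\end{proof}

\section{Appendix}

We first prove the curvature identity used in Case 3. Formulas of this kind arise in the prolongation of \eqref{ck}, cf.\ \cite{s03}.

\begin{lemma}\label{ricciflat}
Let $u$ be a conformal Killing $p$-form, $1\le p\le n-1$, on a Ricci-flat manifold. Then
$$\nabla^*\nabla b=-\frac1{n-p}\,q(R)b.$$
\end{lemma}

\begin{proof}
From \eqref{ck} we get $\nabla^*\nabla u=\frac1{p+1}\delta\di u+\frac1{n-p+1}\di\delta u$, whence
$$q(R)u=\frac p{p+1}\delta\di u+\frac{n-p}{n-p+1}\di\delta u.$$
Applying $\delta$ yields
\begin{equation}\label{a1}
\delta(q(R)u)=-(n-p)\Delta b.
\end{equation}

Let $\varepsilon_i$ and $\iota_i$ denote the exterior and interior products with the vectors of a local orthonormal frame. We sum over repeated indices. As the metric is Ricci-flat, $q(R)=\kappa R_{jklr}\,\varepsilon_j\varepsilon_k\iota_l\iota_r$ for a universal constant $\kappa$. Therefore
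$$\iota_i\,q(R)=q(R)\,\iota_i+2\kappa R_{iklr}\,\varepsilon_k\iota_l\iota_r.$$
The second Bianchi identity and its contraction give $\iota_i(\nabla_iq(R))=0$. The first Bianchi identity gives $\iota_i\,q(R)\,\iota_i=0$. Moving $\varepsilon_i$ to the left in the last term and using $\mathrm{Ric}=0$, we find on $(p-1)$-forms
$$\iota_i\,q(R)\,\varepsilon_i=(n-p+1)q(R)-2q(R).$$
Since $\nabla_iu=\iota_ia+\varepsilon_ib$, we conclude that
$$\delta(q(R)u)=-\iota_i\nabla_i(q(R)u)=-(n-p-1)\,q(R)b.$$
Comparing with \eqref{a1} and using $\Delta=\nabla^*\nabla+q(R)$ proves the lemma.
\end{proof}

It remains to list the Casimir eigenvalues. On a representation with highest weight $\lambda$, each simple ideal $\mathfrak s\subset\g$ contributes to $C_\g$ a fixed multiple of $\<\lambda,\lambda+2\rho\>$, where $\rho$ is half the sum of its positive roots. The multiple is determined by the fact that the contribution on $V$ is $\frac2n\dim\mathfrak s$.

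For $\Sp(2)\Sp(1)$, the contributions of $H$, $S^2H$, $E$, $\Lambda_0^2E$ and $S^2E$ are $\frac34$, $2$, $\frac52$, $4$ and $6$. Thus $C_\g=\frac{13}4$ on $V$.

For $\G$ and $\Spin(7)$, we denote irreducible modules by their dimensions and use the standard decompositions of forms \cite{s06}. By \eqref{cas}, the eigenvalues of $C$ are as follows. Those in higher degrees are obtained by Hodge duality.
$$\begin{array}{c|c|cc|ccc}
\G&\Lambda^1_7&\Lambda^2_7&\Lambda^2_{14}&\Lambda^3_1&\Lambda^3_7&\Lambda^3_{27}\\\hline
C_\g&4&4&8&0&4&28/3\\
C&2&6&2&12&8&8/3
\end{array}$$
$$\begin{array}{c|c|cc|cc|cccc}
\Spin(7)&\Lambda^1_8&\Lambda^2_7&\Lambda^2_{21}&\Lambda^3_8&\Lambda^3_{48}&\Lambda^4_1&\Lambda^4_7&\Lambda^4_{27}&\Lambda^4_{35}\\\hline
C_\g&21/4&6&10&21/4&49/4&0&6&14&12\\
C&7/4&6&2&39/4&11/4&16&10&2&4
\end{array}$$

For $\Spin(9)$ we have $C_\g=\frac12\<\lambda,\lambda+2\rho\>$, with $2\rho=(7,5,3,1)$. The only irreducible modules with $C_\g<9$ have dimensions $1$, $9$, $16$ and $36$, with $C_\g=0$, $4$, $\frac92$ and $7$. None of them occurs in the well-known decompositions
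$$\Lambda^3V=\mathbf{128}\oplus\mathbf{432},\qquad\Lambda^4V=\mathbf{44}\oplus\mathbf{126}\oplus\mathbf{231}\oplus\mathbf{495}\oplus\mathbf{924}.$$
Finally, the non-trivial central element of $\Spin(9)$ acts by $-1$ on $\Lambda^5V$. So this module contains only spinorial representations, and on these $C_\g\ge\frac92$.

\end{document}
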